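\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{nota}{Notation}

\newcommand{\MM}{\mathcal{M}}
\newcommand{\M}{\overline{\MM}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\Vb}{\overline{\VV}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\nq}{\mathbb{Q}}
\newcommand{\nz}{\mathbb{Z}}
\newcommand{\gaf}{\boldsymbol{\gamma}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\st}{\operatorname{st}}

\begin{document}
\addtocounter{section}{-1}

\title[Cyclic Covers and Gromov--Witten Classes]
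{Cyclic Covers and the Tautological Conjecture for Gromov--Witten Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every large prime $p$, we lift the genus $g$ Gromov--Witten classes of a
smooth projective variety to equivariant mod $p$ classes on \'etale cyclic
covers of genus $p(g-1)+1$. The degree of the lift gives a congruence, valid in
every genus, for the components of Gromov--Witten classes with coefficients in
symplectic local systems. We deduce that the genus two Gromov--Witten classes
with even insertions of every smooth projective variety are tautological, for
any number of marked points and with arbitrary descendents and even $\kappa$
classes. This is the conjecture of Levine--Pandharipande for even insertions in
the first genus where non-tautological even cohomology exists.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

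\begin{nota}
We work over $\mathbb{C}$. Coefficients are rational when none are shown. The
words ``for large $p$'' mean for all primes $p$ above a bound which may depend on
the target, the genus, the curve class, the insertions and the local system.
\end{nota}

A smooth projective variety $V$ has Gromov--Witten classes
\[
\Omega_{g,n,\beta}(\gamma_1,\dots,\gamma_n)
=\st_*\Bigl(\prod_i ev_i^*\gamma_i\cap[\M_{g,n}(V,\beta)]^{virt}\Bigr)
\in H^\bullet(\M_{g,n}),
\]
which form a cohomological field theory \cite{KM1,Be1}. The large phase space
potential records their integrals against $\psi$ classes. Kabanov--Kimura
\cite{KK} showed that twisting by the classes $\kappa_a(\gamma)$ only changes
coordinates on this space. In fact the potential determines the pairing of
$\Omega$ with the whole tautological ring. The classes could still contain more
information than the potential. This matters for tensor products, since the
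theory of $V\times W$ is obtained by multiplying classes \cite{Be2}.

Levine--Pandharipande \cite{LP} proposed that Gromov--Witten classes are always
tautological. This is known for toric and homogeneous varieties by localization
\cite{GP1}, for curves \cite{Ja}, for complete intersections in projective space
\cite{ABPZ}, and for varieties which degenerate to suitable elementary pieces
(see \cite[Sec.~5.2]{Ra}). Each proof uses special geometry of the target. The
axioms of a cohomological field theory do not imply the conjecture \cite{PZ}. The
Virasoro constraints, for which a general proof has been announced in \cite{LW},
concern only the potential.

For arbitrary $V$, the conjecture is known where the relevant cohomology of
$\M_{g,n}$ is itself tautological. This is so in genus zero \cite{Ke}, in even
degree in genus one \cite{Pe1}, and in even degree in genus two for $n<20$
\cite{Pe3}. From $n=20$ on, $\M_{2,n}$ carries algebraic classes which are not
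tautological \cite{GP2,PT}.

In this paper we prove two results for all $V$. The first holds in every genus.
Over the locus of smooth curves, a Gromov--Witten class has components in the
groups $H^k(\MM_g,\VV_\lambda)$, where $\VV_\lambda$ is the symplectic local
system of highest weight $\lambda$. We show that if the insertions are even and
$\lambda_1>(g+2)k$, then for large $p$ such a component vanishes modulo $p$ on
the level $p$ cover of $\MM_g$ (Thm.~\ref{thm:cong}). Since $k\le4g-5$
\cite{Ha}, this applies to all but finitely many pairs $(k,\lambda)$ in each
genus $g\ge2$.

The second result is that \emph{$\Omega_{2,n,\beta}(\gamma_1,\dots,\gamma_n)$ is
tautological for every $V$, $\beta$ and $n$ and all $\gamma_i$ of even degree}
(Thm.~\ref{thm:two}). The insertions need not be algebraic. It follows that the
family of theories constructed in \cite{KK}, restricted to even classes, is
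tautological through genus two. For varieties without odd cohomology, it also
follows that the potential of a product is determined through genus two by the
potentials of the factors.

The idea is to compare maps from a curve $C$ with maps from an \'etale cyclic
cover $C'$ of degree $p$. The former are the fixed points of the deck group among
the latter. A Gromov--Witten class of degree $D$ is therefore the leading term of
an equivariant class of degree $pD$. When $\lambda_1$ is large, there is no
equivariant class of such low degree with the required leading term.

Cyclic symmetry of the domain is the basis of the quantum Steenrod operations
\cite{Fu,SW} and of the Adams operations in quantum $K$-theory \cite{GT}.
Gu\'er\'e \cite{Gu} obtained congruences from finite symmetries of the target.
Our passage from a local system to a small quotient at level $p$ follows
Ash--Stevens \cite{AS}, and the use of Smith theory is in the spirit of
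\cite{TV}. Because our covers are unramified, the $p$-fold multiple covers which
put $p$ in the denominator of the virtual class stay away from the fixed locus.
This is why $V$ can be arbitrary.

We do not prove the whole conjecture. We do not treat arbitrary odd insertions,
and for $g\ge3$ we obtain only the congruence. To turn it into a vanishing
theorem one must know that a nonzero class survives modulo $p$ on the cover,
which we prove for the classes needed in genus one and two.

Section~\ref{tech} collects three lemmas on cohomology modulo $p$.
Section~\ref{tails} defines the components of a Gromov--Witten class.
Section~\ref{covers} constructs the lift to a cyclic cover, and
Section~\ref{cong} proves the congruence. Section~\ref{two} treats genus two.

\section{Technical Preliminaries}
\label{tech}

Let $p$ be an odd prime and $G=\nz/p\cong\mu_p$. Let $u\in H^2(BG,\Fp)$ be the
first Chern class of the standard character. A $G$-equivariant class or morphism
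is \emph{negligible} if it is killed by a power of $u$. Equivariant Chow groups
and Borel--Moore homology are computed with finite dimensional approximations to
the classifying space, as large as the degrees in question require.

We call a Deligne--Mumford stack \emph{$p$-tame} if its stabilizers have order
prime to $p$. On such stacks, intersection theory, the comparison with the coarse
space and Poincar\'e duality hold with coefficients in $\nz_{(p)}$ or $\Fp$. The
usual proofs over $\nq$ reduce to gerbes, and a gerbe over a field whose band has
order prime to $p$ splits over an extension of degree prime to $p$.

We first need the localization formula of \cite{GP1} for the group $G$.

\begin{lm}\label{lm:loc}
Let $\N$ be a separated $p$-tame quotient stack of finite type, with an action of
$G$ and an equivariant perfect obstruction theory having a global resolution. Let
$j:F\to\N$ be the fixed stack and $N^{virt}$ its virtual normal bundle. Then
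\[
[\N]^{virt}=j_*\bigl([F]^{virt}/e(N^{virt})\bigr)
\quad\text{in }(A^G_\bullet(\N)\otimes\Fp)[u^{-1}].
\]
\end{lm}

\begin{proof}
The stabilizer of a point of $[\N/G]$ maps to $G$ with kernel of order prime to
$p$, so its Sylow $p$-subgroups have order $1$ or $p$. The stack $F\times BG$
parametrizes points of $[\N/G]$ together with a subgroup of order $p$ of the
stabilizer. It is open and closed in the inertia stack, so
$j:F\times BG\to[\N/G]$ is finite and unramified. By Sylow's theorem its nonempty
fibers have cardinality prime to $p$. Stratify the image so that $j$ is \'etale
over each stratum. Excision then shows that $j_*$ is onto the mod $p$ Chow groups
of the image. The complement of the image is $p$-tame, so its classes are
negligible. Hence $[\N]^{virt}=j_*\alpha$ for some $\alpha$ after inverting $u$.

Write $N^{virt}=[N_0\to N_1]$. As in \cite[Sec.~3]{CKL}, the bundle $N_0$ gives a
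relative obstruction theory for $j$, whose virtual pull-back \cite{Ma} satisfies
$j^![\N]^{virt}=e(N_1)\cap[F]^{virt}$. This step uses only the decomposition of
the obstruction theory into characters. The fiber product of $j$ with itself is
the disjoint union of the diagonal and the stack of points with two distinct
subgroups of order $p$. The diagonal contributes $e(N_0)\cap\alpha$ to
$j^!j_*\alpha$. The other part is $p$-tame, since an element of order $p$
centralizing both subgroups would generate each of them. Its contribution is
therefore negligible, and $e(N_0)\cap\alpha=e(N_1)\cap[F]^{virt}$.
\end{proof}

\begin{df}
A morphism $\varphi:K\to L$ in the derived category of $\Fp[G]$-modules has
\emph{depth $c$} if its restriction to $\tau_{<c}K$ is negligible. Equivalently,
some $u^m\varphi$ factors through $\tau_{\ge c}K$.
\end{df}

A sum of morphisms of depth $c$ has depth $c$, and depths add under tensor
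products. If $K$ lies in degrees $\ge0$, every morphism from $K$ has depth $0$.

The next lemma passes from one fiber to a family. It is a form of the
Lusternik--Schnirelmann bound on cup length. For a space $S$, we use the derived
$\infty$-category of complexes of $\Fp$-sheaves on $S\times BG$ with locally
constant cohomology.

\begin{lm}\label{lm:ghost}
Let $S$ be a connected CW complex of dimension at most $k$, with a base point
$s$. Let $\varphi_i:K_i\to L_i$ be finitely many morphisms on $S\times BG$, where
$K_i$ lies in degrees $\ge0$ and $L_i$ is a shifted local system of finite rank.
Suppose that the fiber of $\varphi_i$ at $s$ has depth $c_i$, where
$0\le c_i\le c$. If
\[
x\in H^N\Bigl(S\times BG,\bigotimes_iK_i\Bigr)
\quad\text{and}\quad N<\sum_ic_i-ck,
\]
then $(\bigotimes_i\varphi_i)(x)$ is negligible.
\end{lm}

\begin{proof}
Put $A_i=\tau_{<c_i}K_i$. Multiplying $\varphi_i$ by a power of $u$, we may assume
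that $A_i\to L_i$ is zero at $s$. Let $\iota_*$ be the right adjoint of
restriction to $s$, and let $J$ be the fiber of $\Fp\to\iota_*\Fp$. The stalk of
$\iota_*\Fp$ is the cochain complex of the loop space of $S$. Thus $\iota_*\Fp$
lies in degrees $\ge0$ and $J$ in degrees $\ge1$. By adjunction, the composite
$A_i\to L_i\to L_i\otimes\iota_*\Fp$ is zero. We obtain a morphism of two-step
filtered objects
\[
(A_i\to K_i)\longrightarrow L_i\otimes(J\to\Fp).
\]
Take the tensor product of these morphisms over all $i$.

The quotient of $\bigotimes K_i$ by $\Fil^{k+1}$ is an iterated extension of the
objects
\[
\bigotimes_{i\in T}A_i\otimes\bigotimes_{i\notin T}\tau_{\ge c_i}K_i,
\qquad |T|\le k.
\]
These lie in degrees $\ge\sum c_i-ck$, so $x$ lifts to $\Fil^{k+1}$. On
$\Fil^{k+1}$, the morphism $\bigotimes\varphi_i$ factors through
$\bigotimes L_i\otimes E\to\bigotimes L_i$, where $E\to\Fp$ is the step
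$\Fil^{k+1}$ of the tensor power of $(J\to\Fp)$. The complex $E$ lies in degrees
$\ge k+1$, and $E\to\Fp$ is pulled back from $S$. It is zero, because
$H^0(S,E^\vee)=0$ when $\dim S\le k$.
\end{proof}

\begin{lm}\label{lm:finite}
Let $W$ be an irreducible representation of $\Sp_{2g}$ over $\nq$ with highest
weight $\mu$, and $\overline W$ the reduction of a lattice. For large $p$ we have
$H^1(\Sp_{2g}(\Fp),\overline W)=0$. If $\mu$ is not a root, then also
$H^2(\Sp_{2g}(\Fp),\overline W)=0$.
\end{lm}

\begin{proof}
Let $TU$ be a Borel subgroup and $\mathfrak u$ the Lie algebra of $U$. The groups
in question inject into $H^i(U(\Fp),\overline W)^{T(\Fp)}$. Filter the group
algebra of $U(\Fp)$ by powers of the augmentation ideal, and $\overline W$ by the
height of weights. The graded algebra is the restricted enveloping algebra of
$\mathfrak u$ \cite{LN}. By the resulting spectral sequence and that of \cite{FP},
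every character of $T(\Fp)$ in $H^i(U(\Fp),\overline W)$ occurs in
\[
\bigoplus_{2s+t=i}\Sym^s(\mathfrak u^*)\otimes H^t(\mathfrak u,\overline W).
\]
For large $p$, Kostant's theorem gives the weights of
$H^t(\mathfrak u,\overline W)$. They are $w(\mu+\rho)-\rho$ with $\ell(w)=t$. For
$i\le2$ only finitely many weights arise, independent of $p$, so such a weight is
trivial on $T(\Fp)$ only if it is zero. This cannot happen for $s=0$ and $t>0$.
For $s=1$ and $t=0$ it means that $\mu$ is a root.
\end{proof}

\section{Stable Maps with Rational Tails}
\label{tails}

In this section we define the components of a Gromov--Witten class. Let
$B=\MM_g$ if $g\ge2$, and $B=\MM_{1,1}$ if $g=1$. Let $\pi:C\to B$ be the
universal curve and $C^n$ its fiber power.

Let $M(C,n,\beta)$ be the stack of $n$-pointed stable maps of genus $g$ and class
$([C],\beta)$ to the fibers of $C\times V\to B$. The domain of such a map is a
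fiber of $C$ with rational tails attached. The stack of these domains is smooth
over $B$ of relative dimension $n$. Relative to it we use the obstruction theory
given by the cohomology of $f^*T_V$. The virtual dimension over $B$ is
\[
d=\int_\beta c_1(V)+(1-g)\dim V+n.
\]
For $g\ge2$ this is an open substack of $\M_{g,n}(V,\beta)$. For $g=1$ it is a
smooth base change of such a substack, obtained by choosing an origin on the
component of genus one. In both cases the virtual class is the pull-back of the
usual one.

Let $\epsilon:M(C,n,\beta)\to C^n$ record the positions of the markings. For
homogeneous classes $\gamma_i\in H^\bullet(V,\nz)$ put
\[
I(\gaf)=\epsilon_*\Bigl(\prod_iev_i^*\gamma_i\cap[M(C,n,\beta)]^{virt}\Bigr)
\in H^D(C^n),
\]
where
\begin{equation}\label{eq:D}
D=\sum_i|\gamma_i|+2n-2d
=\sum_i|\gamma_i|-2\int_\beta c_1(V)+2(g-1)\dim V.
\end{equation}

Write $R^e=R^e\pi_*\nq$ and $\HH=R^1$. The class $c_1(\omega_\pi)/(2g-2)$, or the
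zero section if $g=1$, splits $R\pi_*\nq$ as $R^0\oplus\HH[-1]\oplus R^2[-2]$.
Hence
\[
H^D(C^n)=\bigoplus_{k+\sum e_i=D}H^k(B,R^{e_1}\otimes\dots\otimes R^{e_n}).
\]
For a partition $\lambda$ with at most $g$ rows, let $\VV_\lambda$ be the local
system attached to the irreducible representation of $\Sp_{2g}$ with highest
weight $\lambda$.

\begin{df}
A \emph{component of type $(k,\lambda)$} of a class in $H^D(C^n)$ is its image in
$H^k(B,\VV_\lambda)$ under the projection to one of these summands followed by an
$\Sp_{2g}$-equivariant map
$R^{e_1}\otimes\dots\otimes R^{e_n}\to\VV_\lambda$.
\end{df}

By Weyl's description of the tensor powers of $\HH$, every such map is a linear
combination of \emph{standard} maps. A standard map divides the $n$ points into
blocks of the following kinds:
\begin{enumerate}
\item[(a)] one point with $e_i=0$, where $R^0=\nq$;
\item[(b)] one point with $e_i=2$, where $R^2=\nq$;
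\item[(c)] two points with $e_i=1$, to which the intersection form is applied;
\item[(d)] for each of the $\lambda_1$ columns of $\lambda$, of height $h\le g$
say, $h$ points with $e_i=1$, to which $\HH^{\otimes h}\to\Lambda^h\HH$ is applied.
\end{enumerate}
It then projects the tensor product of the $\Lambda^h\HH$ onto $\VV_\lambda$.

For fixed data, all these classes and maps are defined over $\nz[1/N]$ for some
$N$. They can therefore be reduced modulo large $p$. We indicate the reduction by
a bar.

\section{Cyclic Covers}
\label{covers}

Let $B_1\to B$ be the finite \'etale cover parametrizing a nonzero vector
$a\in H^1(C,\Fp)$. It is connected. In this section $C$ denotes the pull-back of
the universal curve to $B_1$. For large $p$, the splitting of $R\pi_*\Fp$ lifts
$a$ to a class on the total space of $C$. This class defines a $G$-torsor
\[
q:C'\to C,
\]
and $C'\to B_1$ is a family of connected curves of genus $p(g-1)+1$.

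Let $\sigma$ generate $G$. The locus of points $(x,\sigma x,\dots,\sigma^{p-1}x)$
in $(C')^p$ is preserved by $G$ and by the group $\nz/p\subset S_p$ of cyclic
permutations. Its quotient by $\nz/p$ is $C$, on which $G$ acts trivially. We
obtain a $G$-equivariant map $C\to[(C')^p/S_p]$, and hence a map
\[
\rho:C^n\times BG\longrightarrow[(C')^{pn}/\Gamma],\qquad\Gamma=G\times S_p^n.
\]
Let $\varepsilon$ be the character of $\Gamma$ given by the product of the sign
characters of those factors $S_p$ for which $\gamma_i$ is odd.

\begin{prop}\label{prop:lift}
Suppose $D\ge0$. For large $p$ there is a class
\[
\widetilde I\in H^{pD}_\Gamma\bigl((C')^{pn},\Fp(\varepsilon)\bigr)
\]
such that the K\"unneth component of $\rho^*\widetilde I$ in
$H^D(C^n,\Fp)\otimes H^{(p-1)D}(BG,\Fp)$ is a nonzero scalar times
$\overline{I(\gaf)}\otimes u^{(p-1)D/2}$.
\end{prop}

\begin{proof}
Measure degrees by a fixed ample line bundle on $V$. We take $p$ larger than
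$\deg\beta$ and prime to the torsion of $H_2(V,\nz)$ and to the orders of the
stabilizers of $B$. The group $\Gamma$ acts on $M'=M(C',pn,p\beta)$. Let
$Z\subset M'$ be the closed locus where some fiber of the contraction of the
domain onto $C'$ has degree at least $p$.

The stack $M'-Z$ is $p$-tame. Indeed, an automorphism of order $p$ acts trivially
on $C'$, so it moves some tail. Take a component nearest to $C'$ on which it acts
nontrivially. It acts there by a rotation of order $p$. If the map to $V$ is not
constant on this component, its degree is at least $p$. Otherwise stability gives
a free orbit of $p$ nodes on the component. The subtrees attached at these nodes
have no markings, so each has positive degree. In both cases the map lies in $Z$.

We now construct $\widetilde I$. Let $Y$ be the coarse space of $M'$, and $Y_Z$
the image of $Z$. The equivariant virtual class of $M'-Z$ gives an element of
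$A^\Gamma_\bullet(Y-Y_Z)\otimes\nz_{(p)}$. Extend it to a class $z$ on $Y$ by
taking the closure of a representing cycle. Let
\[
P(\gamma_i)\in H^{p|\gamma_i|}_{S_p}
\bigl(V^p,\Fp(\mathrm{sgn}^{|\gamma_i|})\bigr)
\]
be the external Steenrod power of $\gamma_i$ \cite[Ch.~VII]{SE}. The evaluation
maps factor through $Y$, and $Y$ is proper over the coarse space of the smooth
$p$-tame stack $(C')^{pn}$. We let $\widetilde I$ be the Poincar\'e dual of the
push-forward of $\prod ev_i^*P(\gamma_i)\cap z$. Every term on the right of
\eqref{eq:D} has been multiplied by $p$, so $\widetilde I$ has degree $pD$.

To compute $\rho^*\widetilde I$, restrict from $S_p^n$ to $(\nz/p)^n$. In the
quotient of $(C')^{pn}$ by $(\nz/p)^n$, the image of $C^n$ lies in the locus where
this group acts freely, and it is a component of the fixed locus of $G$. Let $W$
be a $G$-invariant open neighborhood of $C^n$ in the free locus which contains no
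other fixed points. Let $\N$ be its preimage in $[M'/(\nz/p)^n]$.

If a stable map is isomorphic to its translate by $\sigma$, then each of its tails
occurs $p$ times, because $G$ acts freely on $C'$. Each tail then has degree at
most $\deg\beta<p$. Thus $G$ acts freely on the part of the coarse space of $\N$
which comes from $Z$, and classes supported there are negligible. After inverting
$u$, the class $z$ is therefore given by the formula of Lem.~\ref{lm:loc} for the
complement of $Z$ in $\N$, whichever extension was chosen.

An object of the fixed stack is a stable map $\Sigma'\to C'\times V$ with a lift
of the action of $G$ to $\Sigma'$, for which each set of $p$ markings is an orbit.
The action on $\Sigma'$ is free. Passing to $\Sigma=\Sigma'/G$ identifies the
fixed stack with $F=M(C,n,\beta)$; the inverse is
$\Sigma\mapsto\Sigma\times_CC'$.

The virtual tangent complex over $B_1$ at $\Sigma$ is $R\Gamma(\Sigma,\mathcal T)$,
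where $\mathcal T$ is the cone of the map from the tangent complex of the pointed
curve to the pull-back of $T_{C/B_1}\oplus T_V$. Since $\Sigma'\to\Sigma$ is
\'etale, the virtual tangent complex at $\Sigma'$ is
\[
\bigoplus_{j\in\nz/p}R\Gamma(\Sigma,\mathcal T\otimes L^j),
\]
where the torsion line bundles $L^j$ are the eigensheaves of
$q_*\mathcal O_{C'}$. The invariant summand gives the obstruction theory of $F$,
and every summand has rank $d$. Consequently
\[
e(N^{virt})=(-u^{p-1})^d+\cdots,
\]
where the dots stand for terms of positive degree on $F$. In the same way,
$e(N_{C^n/W})=(-u^{p-1})^n+\cdots$.

The restriction of $P(\gamma_i)$ to the diagonal $V\times B(\nz/p)$ is a nonzero
scalar times $\gamma_i\otimes t^{(p-1)|\gamma_i|/2}$, plus terms of higher degree
on $V$ \cite[Ch.~VII]{SE}. Here $t$ generates $H^2(B(\nz/p),\Fp)$. On
$F\times BG$ it pulls back to $\pm u$ plus a class from $F$, because $\sigma$ acts
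on each orbit of markings by a cyclic shift.

We cap the localization formula with $\prod ev_i^*P(\gamma_i)$, push forward to
$W$, and restrict to $C^n$. The last step multiplies by $e(N_{C^n/W})$. The term
of lowest degree on $C^n$ is a nonzero scalar times
\[
\overline{I(\gaf)}\otimes u^{(p-1)(\frac12\sum|\gamma_i|+n-d)}
=\overline{I(\gaf)}\otimes u^{(p-1)D/2}.
\]
Since $u$ is not a zero divisor on $C^n\times BG$, the proposition follows.
\end{proof}\section{The Congruence}
\label{cong}

On $B_1$ we have the filtration
$\langle a\rangle\subset a^\perp\subset\overline\HH$. Give its graded pieces the
weights $-1$, $0$ and $1$. This induces a filtration on $\Vb_\lambda$, whose top
graded piece has weight $\lambda_1$. We denote this nonzero quotient of
$\Vb_\lambda$ by $\VV^a_\lambda$. The top quotient of $\Lambda^h\overline\HH$ is
the contraction with $a$,
\begin{equation}\label{eq:top}
\Lambda^h\overline\HH\longrightarrow\Lambda^{h-1}(a^\perp/a).
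\end{equation}
The projection $\bigotimes\Lambda^h\overline\HH\to\Vb_\lambda$ is filtered. Its
composite with $\Vb_\lambda\to\VV^a_\lambda$ therefore factors through the tensor
product of the maps \eqref{eq:top}.

\begin{thm}\label{thm:cong}
Let $V$ be a smooth projective variety and $g\ge1$. Suppose that $r$ of the
classes $\gamma_i$ are odd. Let $\alpha$ be a component of type $(k,\lambda)$ of
$I(\gaf)$, where
\[
\lambda_1>(g+2)k+(g+1)r.
\]
Then for large $p$ the image of $\alpha$ in $H^k(B_1,\VV^a_\lambda)$ is zero. In
particular, $\alpha$ vanishes modulo $p$ on the cover of $B$ with full level $p$
structure.
\end{thm}

The proof rests on an estimate for a single cover. Let $q:C'\to C$ be a fiber of
the family of Sec.~\ref{covers}. Let $K$ be the complex of $\Fp$-cochains of
$[(C')^p/S_p]$, with its action of $G$. For $x\in H^{2-e}(C,\Fp)$ define the
$G$-equivariant morphism
\[
\rho_x:K\to\Fp[-e],\qquad\rho_x=\int_Cx\cup\rho^*(-).
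\]

\begin{lm}\label{lm:depth}
The morphisms $\rho_1$ and $\rho_a$ have depth $2p-3$. If $x\in H^1(C,\Fp)$ is
orthogonal to $a$, then $\rho_x$ has depth $p$.
\end{lm}

\begin{proof}
Let $X=\Sym^pC'$, a compact complex manifold of dimension $p$. The stabilizers of
$[(C')^p/S_p]$ are $S_p$ and groups of order prime to $p$, and $H^j(S_p,\Fp)=0$ for
$0<j<2p-3$. Hence $\tau_{<2p-3}K=\tau_{<2p-3}C^\bullet(X,\Fp)$. Under this
identification, $\rho^*$ is restriction along $i:C\to X$, $x\mapsto q^{-1}(x)$.

The image of $i$ is the fixed locus of $G$. Its normal bundle is
$\bigoplus_{j\ne0}T_C\otimes L^j$, with Euler class
\[
\prod_{j\ne0}(ju+c_1(T_C))=c_1(T_C)^{p-1}-u^{p-1}=-u^{p-1}.
\]
Let $y\in H^m_G(X,\Fp)$. The class $i_*i^*y+u^{p-1}y$ restricts to zero on the
fixed locus, so it is negligible. Thus the two morphisms
\[
\int_Ci^*y\cup i^*(-)\qquad\text{and}\qquad-u^{p-1}\int_Xy\cup(-)
\]
differ by a negligible one. The second factors through $\Fp[m-2p]$, so it vanishes
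on $\tau_{<2p-m}$. We conclude that if $i^*y$ is a nonzero scalar times
$x\otimes u^s$ for some $s$, then $\rho_x$ has depth $\min(2p-m,2p-3)$. It remains
to find $y$ in the three cases.

For $x=1$ take $y=1$.

For the other cases, identify $H^1(X,\Fp)$ with $H^1(C',\Fp)$. Then $i^*$ becomes
the transfer $q_*$. Lift $a$ to $\tilde a\in H^1(C,\nz)$. The class
$q^*\tilde a$ is divisible by $p$. The class $a'=q^*\tilde a/p$ is $G$-invariant,
and $q_*a'=\tilde a$. As $G$ has a fixed point on $X$, the reduction of $a'$ lifts
to a class $y\in H^1_G(X,\Fp)$. Subtracting an element of $H^1(BG,\Fp)$, we get
$i^*y=a$.

Finally, the image of $q_*$ is the orthogonal complement of
$\ker q^*=\langle a\rangle$. If $x\in a^\perp$, write $x=i^*\tilde x$ with
$\tilde x\in H^1(X,\Fp)$. Let $y\in H^p_G(X,\Fp)$ be the pull-back of
$P(\tilde x)$ along the map $(1,\sigma,\dots,\sigma^{p-1}):X\to X^p$. Then $i^*y$
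is the total Steenrod power of $x$. The Bockstein vanishes on $H^1(C,\Fp)$, so
$i^*y$ is a nonzero scalar times $x\otimes u^{(p-1)/2}$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:cong}]
We may assume that $\alpha$ is given by a standard map. Let $S$ be the
$k$-skeleton of a CW model of $B_1$ with one vertex. Restriction to $S$ is
injective on $H^k$ with any local coefficients.

For each of the $n$ points, the cochains of the fibers of $[(C')^p/S_p]$ form a
complex on $S\times BG$. We twist it by the sign character if the insertion is
odd. For each block $b$ of the standard map, let $K_b$ be the tensor product of
these complexes over the points of $b$. By the K\"unneth formula, the class of
Prop.~\ref{prop:lift} restricts to
\[
\widetilde I\in H^{pD}\Bigl(S\times BG,\bigotimes_bK_b\Bigr).
\]
Let $\varphi_b:K_b\to L_b$ be the composite of $\rho^*$, the projections to the
summands $R^{e_i}[-e_i]$, and the map attached to the block. For a block of kind
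(d) we compose further with \eqref{eq:top}. The group $G$ acts trivially on $L_b$.

Let $e_b$ be the sum of the $e_i$ over $b$. Suppose first that all insertions in
$b$ are even. We read off a depth $c_b$ for the fiber of $\varphi_b$ from
Lem.~\ref{lm:depth}.
\begin{enumerate}
\item[(a)] Here $e_b=0$, and we take $c_b=0$.
\item[(b)] Here $e_b=2$ and $\varphi_b=\rho_1$, so $c_b=2p-3$.
\item[(c)] Here $e_b=2$. In a symplectic basis containing $a$, the morphism
$\varphi_b$ is a sum of terms $\pm\rho_x\otimes\rho_{x'}$ in which either one of
$x,x'$ is $a$ or both lie in $a^\perp$. So $c_b=2p-3$.
\item[(d)] Here $e_b=h$. Each coordinate of $\varphi_b$ is a sum of tensor products
of one $\rho_a$ and $h-1$ morphisms $\rho_x$ with $x\in a^\perp$. So
$c_b=(h+1)p-3$.
\end{enumerate}
Thus $c_b\ge pe_b-3$ in all cases, and there is a gain of $p$ for each of the
$\lambda_1$ blocks of kind (d). All these depths are at most $(g+1)p$. For the at
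most $r$ blocks containing an odd insertion we take $c_b=0$. Since
$\sum e_b=D-k$, we obtain
\[
\sum_bc_b\ge p(D-k+\lambda_1)-3n-(g+1)pr.
\]
For $p>3n$ the hypothesis on $\lambda_1$ gives
\[
\sum_bc_b-(g+1)pk\ge pD+p\bigl(\lambda_1-(g+2)k-(g+1)r\bigr)-3n>pD.
\]

By Lem.~\ref{lm:ghost}, the class $(\bigotimes\varphi_b)(\widetilde I)$ is
negligible. It is zero, because $G$ acts trivially on $\bigotimes L_b$. Take its
K\"unneth component along $u^{(p-1)D/2}$ and project to $\VV^a_\lambda$. By
Prop.~\ref{prop:lift} the result is a nonzero multiple of the image of $\alpha$.
This proves the first assertion.

On the cover $B[p]$ with full level $p$ structure, $\overline\alpha$ is an
$\Sp_{2g}(\Fp)$-invariant element of $H^k(B[p],\Fp)\otimes\Vb_\lambda$ which is
killed by $\Vb_\lambda\to\VV_\lambda^a$. For large $p$ the module $\Vb_\lambda$ is
irreducible, so this element is zero.
\end{proof}

\section{Genus Two}
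\label{two}

\begin{thm}\label{thm:two}
Let $V$ be a smooth projective variety. For all $n$ and $\beta$ and all
$\gamma_1,\dots,\gamma_n\in H^{even}(V)$, the class
$\Omega_{2,n,\beta}(\gamma_1,\dots,\gamma_n)\in H^\bullet(\M_{2,n})$ is
tautological.
\end{thm}

We write $rt$ for rational tails and $ct$ for compact type. We identify
$\MM_2^{ct}$ with the stack $\A_2$ of principally polarized abelian surfaces. The
complement of $\MM_2$ is the smooth divisor $\delta=[\MM_{1,1}^2/S_2]$. A
cohomology class on a smooth stack is called \emph{pure} if it has the lowest
possible weight. We use the following results.
\begin{enumerate}
\item[(F1)] The even cohomology of $\M_{1,n}$ is tautological \cite{Pe1}.
\item[(F2)] The group $H^2(\A_2,\VV_\lambda)$ vanishes unless $\lambda=(m,m)$ with
$m$ even. For $k\ge4$ the group $H^k(\A_2,\VV_\lambda)$ has no nonzero pure class.
This follows from \cite[Thm.~2.1]{Pe2} by Poincar\'e duality, and is classical for
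$\lambda=0$.
\item[(F3)] The even cohomology of $\M_{2,n}$ is tautological for $n<20$
\cite{Pe3}.
\item[(F4)] For $\MM^{rt}_{2,n}\to\MM_2$ and for $C^n\to\MM_2$, restriction to a
fiber is an isomorphism from the tautological cohomology onto the monodromy
invariants \cite{Ta}.
\end{enumerate}

Three lemmas lead to the proof. The first shows that the congruence loses no
information in the degrees we need. We write $\Sp_{2g}(\nz)_a$ for the stabilizer
of $a\in\Fp^{2g}$.

\begin{lm}\label{lm:inj}
Let $g=1$ and $\lambda=(m)$, or let $g=2$ and $\lambda=(m,m)$, where $m\ge2$. For
large $p$ the map
\[
H^g(\Sp_{2g}(\nz),\Vb_\lambda)\longrightarrow
H^g(\Sp_{2g}(\nz)_a,\VV^a_\lambda)
\]
is injective.
\end{lm}

\begin{proof}
As at the end of the proof of Thm.~\ref{thm:cong}, a class in the kernel restricts
to zero on the principal congruence subgroup $\Gamma(p)$. By the Hochschild--Serre
spectral sequence, it suffices to show that $H^g(\Sp_{2g}(\Fp),\Vb_\lambda)=0$
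and, for $g=2$, that
\[
H^1\bigl(\Sp_4(\Fp),H^1(\Gamma(p),\Fp)\otimes\Vb_\lambda\bigr)=0.
\]
The congruence subgroup property \cite{BMS} gives
$H^1(\Gamma(p),\Fp)=\mathfrak{sp}_4(\Fp)^*$. For large $p$ its tensor product with
$\Vb_\lambda$ is a sum of reductions of fixed irreducible representations. Since
$(m,m)$ is not a root, all the required vanishing follows from
Lem.~\ref{lm:finite}.
\end{proof}

\begin{lm}\label{lm:power}
If $g=1$ and exactly one $\gamma_i$ is odd, then $I(\gaf)=0$. If $g=2$ and all
$\gamma_i$ are even, then $I(\gaf)$ is tautological.
\end{lm}

\begin{proof}
The class $I(\gaf)$ comes from $\M_{g,n}$ by algebraic maps, so its components are
pure. In genus one and two, the group $H^k(B,\VV_\lambda)$ vanishes for odd
$|\lambda|$, because of the hyperelliptic involution. A nonzero component
therefore has $k\equiv D\pmod 2$.

Let $g=1$. Then $k=1$. The pure part of $H^1(\MM_{1,1},\VV_m)$ is given by cusp
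forms of weight $m+2$, so we may assume $m\ge10$. Thm.~\ref{thm:cong} applies for
$m>5$. By Lem.~\ref{lm:inj} the component vanishes modulo all large $p$. Integral
cohomology is finitely generated, so the component is zero.

Let $g=2$. The coarse space of $\MM_2$ is affine of dimension $3$, so $k=0$ or
$k=2$. The splitting in Sec.~\ref{tails} is given by tautological
correspondences, so by (F4) the summands with $k=0$ form the tautological ring. We
must show that a component $\alpha$ of type $(2,\lambda)$ is zero.

Being pure, $\alpha$ extends to a class $\tilde\alpha\in H^2(\A_2,\VV_\lambda)$.
By (F2) we may assume that $\lambda=(m,m)$ with $m$ even. If $m\le8$, regard
$\alpha$ as a pure even class on $C^{2m}$ which vanishes on the fibers. It is
tautological by (F3), and so it is zero by (F4).

Suppose $m\ge10$. Thm.~\ref{thm:cong} applies for $m>8$. Let $\A_{2,a}$ be the
cover of $\A_2$ parametrizing $a$, and $\delta_a$ the preimage of $\delta$. The
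image of $\tilde\alpha$ in $H^2(\A_{2,a},\VV^a_\lambda)$ vanishes off $\delta_a$.
It is thus the Gysin image of an element of $H^0(\delta_a,\VV_\lambda^a)$, where
$\VV_\lambda^a=\Sym^m(a^\perp/a)$.

Over $\delta$ we have $\HH=\HH_1\oplus\HH_2$. The divisor $\delta_a$ has two
components, on which $a=(a_1,0)$ and $a=(a_1,a_2)$ respectively, with $a_i\ne0$.
On the first, the monodromy contains $\SL_2$ acting on
$a^\perp/a=\overline\HH_2$. There are no invariants in $\Sym^m$ for $p>m$. On the
second, the transvection along $a_1$ acts nontrivially on $a^\perp/a$, so the
invariants lie in the line spanned by $a_1^m$.

Let $\omega_i\in\Lambda^2\HH_i$ be the symplectic forms, and let $v$ be the
projection of $(\omega_1-\omega_2)^{\otimes m}$ to $\VV_\lambda$. As $m$ is even,
$v$ is a section over $\delta$. By \eqref{eq:top}, its image on the second
component is a nonzero multiple of $(a_1-a_2)^m=(2a_1)^m$. Hence $v$ spans
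$H^0(\delta_a,\VV^a_\lambda)$.

By Lem.~\ref{lm:inj}, the class $\tilde\alpha$ is congruent modulo $p$ to a
multiple of the Gysin image of $v$ in $H^2(\A_2,\Vb_\lambda)$. Its restriction
$\alpha$ to $\MM_2$ therefore vanishes modulo all large $p$, and $\alpha=0$.
\end{proof}

\begin{lm}\label{lm:rt}
If exactly one $\gamma_i$ is odd, then $\Omega_{1,n,\beta}(\gaf)$ vanishes on
$\MM^{ct}_{1,n}$. If all $\gamma_i$ are even, then $\Omega_{2,n,\beta}(\gaf)$ is
tautological on $\MM_{2,n}^{rt}$.
\end{lm}

\begin{proof}
Let $\nu:C[n]\to C^n$ be the relative Fulton--MacPherson compactification over $B$.
For $g=2$ we have $C[n]=\MM_{2,n}^{rt}$. For $g=1$ there is a map
$C[n]\to\MM_{1,n}^{ct}$, and it has a section. Let $x$ be the pull-back of the
Gromov--Witten class to $C[n]$, so that $\nu_*x=I(\gaf)$.

We claim that for every monomial $t$ in the boundary divisors of $C[n]$, the class
$\nu_*(tx)$ is zero if $g=1$ and tautological if $g=2$. For $t=1$ this is
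Lem.~\ref{lm:power}. Otherwise $t$ is divisible by a divisor
$C[n']\times\M_{0,n''}$ with $n'<n$. The rest of $t$ restricts to a polynomial in
classes from $\M_{0,n''}$, boundary divisors of $C[n']$, and the cotangent class at
the node. The last is a sum of boundary divisors and a tautological class from
$C^{n'}$. The splitting axiom expresses the restriction of $x$ through
Gromov--Witten classes on $C[n']$. Their insertions satisfy the same parity
hypothesis, because $\M_{0,n''}$ has no odd cohomology. The claim follows by
induction on $n$.

The cohomology of a fiber of $C[n]\to B$ is generated by the boundary divisors
over that of the fiber of $C^n$ \cite{FM}. By Poincar\'e duality, the maps
$y\mapsto\nu_*(ty)$ are jointly injective on the cohomology of the fibers. The
local systems involved are semisimple, and the Leray spectral sequences
degenerate. Hence these maps are also jointly injective on $H^\bullet(C[n])$.

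For $g=1$ this gives $x=0$. For $g=2$, use (F4) to choose a tautological class
$x_0$ with the same restriction to a fiber as $x$. Each $\nu_*(t(x-x_0))$ is
tautological and vanishes on the fibers, so it is zero by (F4). Thus $x=x_0$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:two}]
The class $\Omega=\Omega_{2,n,\beta}(\gaf)$ has even degree $D$. By
Lem.~\ref{lm:rt} and \cite[Cor.~8.2.8]{De}, it is the sum of a tautological class
and classes pushed forward from $\M_{1,n+2}$ and from products
$\M_{1,n_1+1}\times\M_{1,n_2+1}$. By (F1) we can write
\[
\Omega=x_0+x,\qquad x=\xi_*w,
\]
where $x_0$ is tautological, $\xi$ is the gluing map from the disjoint union of
these products, and $w$ lies in $H^{odd}\otimes H^{odd}$ on each product. It
suffices to prove that $x$ vanishes on $\MM^{ct}_{2,n}$. For then $x$ is pushed
forward from $\M_{1,n+2}$, and is tautological by (F1). From now on we restrict
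everything to compact type.

Let $f:\MM_{2,n}^{ct}\to\A_2$ be the forgetful map. Let $E$ be the disjoint union
of the products $\MM^{ct}_{1,n_1+1}\times\MM^{ct}_{1,n_2+1}$. The map
$h:E\to\delta$ is smooth and proper, and $\xi$ maps $E$ onto $f^{-1}(\delta)$.

The elliptic involution acts by $(-1)^j$ on $H^j$ of a fiber of
$\MM_{1,l}^{ct}\to\MM_{1,1}$. Hence odd classes on $\MM^{ct}_{1,l}$ vanish on the
fibers, while even classes inject into the cohomology of a fiber. Two things
follow. The class $w$, of degree $D-2$, comes from $\tau_{\le D-4}Rh_*\nq$. And a
class in $H^{even}\otimes H^{even}\subset H^\bullet(E)$ which vanishes on the
fibers of $h$ is zero.

The Gysin map followed by restriction is a morphism $Rh_*\nq[-2]\to Rh_*\nq$.
Therefore $\xi^*x$, of degree $D$, comes from $\tau_{\le D-2}Rh_*\nq$, and so it
vanishes on the fibers of $h$. On the other hand,
$\xi^*x=\xi^*\Omega-\xi^*x_0$ lies in $H^{even}\otimes H^{even}$. Indeed, by the
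splitting axiom, an odd factor in $\xi^*\Omega$ is a genus one class with exactly
one odd insertion, and such a class vanishes by Lem.~\ref{lm:rt}. Thus
$\xi^*x=0$.

By the decomposition theorem for mixed Hodge modules (see also \cite{Pe3}),
\[
Rf_*\nq=\mathcal P\oplus\mathcal Q.
\]
Here $\mathcal P$ is a sum of shifted local systems $\VV_\lambda[-l]$ on $\A_2$,
and $\mathcal Q$ is a sum of shifted pure local systems on $\delta$.

Since $\delta$ is a smooth divisor, the Gysin morphism
$Rh_*\nq[-2]\to\VV_\lambda[-l]$ is adjoint to a morphism
$Rh_*\nq\to\VV_\lambda|_\delta[-l]$. This vanishes on $\tau_{\le D-4}$ if $l>D-4$.
So the part of $x$ in $H^{D-l}(\A_2,\VV_\lambda)$ is zero unless $D-l\ge4$. In that
case it is zero by (F2), since $x$ is pure. Hence $x\in H^D(\A_2,\mathcal Q)$.

For $s\in\delta$, the stalk $\mathcal H^j(\mathcal Q)_s$ is a summand of
$H^j(f^{-1}(s))$ which is pure of weight $j$. The kernel of
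$H^j(f^{-1}(s))\to H^j(h^{-1}(s))$ has weights less than $j$
\cite[Prop.~8.2.5]{De}. So $\mathcal H^j(\mathcal Q)\to R^jh_*\nq$ is injective,
and it is split by semisimplicity. It follows that $\xi^*$ is injective on
$H^\bullet(\A_2,\mathcal Q)$. As $\xi^*x=0$, we conclude that $x=0$.
\end{proof}

We end with two consequences for the large phase space.

\begin{cor}
Let $g\le2$ and $2g-2+n>0$. For all even classes $\gamma_i$ and $\eta_j$ on $V$,
the class
\[
\st_*\Bigl(\prod_i\psi_i^{a_i}ev_i^*\gamma_i\,\prod_j\kappa_{b_j}(\eta_j)
\cap[\M_{g,n}(V,\beta)]^{virt}\Bigr)\in H^\bullet(\M_{g,n})
\]
is tautological.
\end{cor}

\begin{proof}
The formulas of \cite[Sec.~5]{KK} write this class as a sum of forgetful
push-forwards of descendent classes with even insertions. The comparison of
$\psi_i$ with its pull-back from the moduli space of curves \cite{KM2} expresses
these through primary classes, multiplied by $\psi$ classes and by genus zero
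two-point invariants. The latter preserve parity. Now apply \cite{Ke}, (F1) and
Thm.~\ref{thm:two}.
\end{proof}

\begin{cor}
Let $V$ and $W$ be smooth projective varieties without odd cohomology. Then the
large phase space potentials of $V\times W$ in genus at most two are determined by
those of $V$ and $W$.
\end{cor}

\begin{proof}
By \cite{Be2} and \cite{KM2}, it suffices to determine the integrals of
$\Omega^V\cdot\Omega^W$ against monomials in the $\psi$ classes. Both factors are
tautological. Such an integral therefore depends only on the linear functionals
which $\Omega^V$ and $\Omega^W$ define on the tautological ring. By the splitting
axiom, these functionals are determined by the potentials of $V$ and $W$.
\end{proof}

\end{document}
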